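\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ind}{\operatorname{Index}}

\begin{document}
\title{Equivariant Dirac operators on free quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct equivariant spectral triples with nontrivial $K$-homology class for the free orthogonal and unitary quantum groups $O_F^+$, $U_F^+$ (apart from the Kac type cases with $F$ of size two) and for the quantum permutation groups $S_N^+$, $N\geq4$. They act on a single copy of the $L_2$ space of the Haar state, and their classes form a basis of the odd $K$-homology. For $O_N^+$ and $U_N^+$ with $N\geq3$, and for $S_N^+$ with $N\geq5$, the associated Fredholm modules are $p$-summable for all $p>2$, and their classes have no $2$-summable representative. For these $O_N^+$ and $S_N^+$ the triples also define compact quantum metric spaces. For $O_F^+$ we show that only the scalars in the commutant have bounded commutator with the Dirac operator, and that two copies of the triple give a fundamental class.
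\end{abstract}
{\bf AMS Subject Classification No.:} 58B34, 46L67, 19K33

\section{Introduction}

A spectral triple $(\mathcal H,\pi,D)$ for a unital $C^*$-algebra $\A$ consists of a representation $\pi$ on a Hilbert space $\mathcal H$ and a self-adjoint operator $D$ with compact resolvent, such that $[D,\pi(a)]$ is bounded for $a$ in a dense $*$-subalgebra. The sign of $D$ determines a class $[D]\in K^1(\A)$. This class pairs with a unitary matrix $v$ over $\A$ by
\[
\langle[v],[D]\rangle=\ind P_+vP_+,
\]
where $P_+$ is the positive spectral projection of $D$. When $\A$ is the algebra of functions on a compact quantum group, the basic existence problem is to find a $D$ that commutes with translations and has nonzero class, as the Dirac operator of an odd dimensional compact Lie group does.

For $SU_q(2)$ this problem was solved by Chakraborty and Pal \cite{cp1} on the $L_2$ space of the Haar state, and by D\k{a}browski, Landi, Sitarz, van Suijlekom and V\'arilly \cite{dlssv} on a spinor space. Neshveyev and Tuset \cite{nt} constructed Dirac operators on all the $q$-deformations of simply connected compact semisimple Lie groups by twisting the classical ones.

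The other main family of compact quantum groups is formed by the free quantum groups $O_F^+$, $U_F^+$ and $S_N^+$ of Van Daele and Wang \cite{vdw,wa}. In general they are not deformations of Lie groups, and there is no classical operator to start from. Their $K$-theory was computed by Voigt \cite{v1,v2} and by Vergnioux and Voigt \cite{vv} using Baum--Connes methods, and it is nonzero in odd degree. Spectral triples for free quantum groups have been built from length functions \cite{bvz,ak} and from L\'evy processes \cite{cfk}. The length operators are positive, so their class is zero. The Julg--Valette operators of Vergnioux \cite{ve1} give classes of even degree. To our knowledge it has remained open whether $O_N^+$ and $U_N^+$ for $N\geq3$, or $S_N^+$ for $N\geq5$, have an equivariant spectral triple with nonzero class. We show in this paper that they do, and that the $L_2$ space itself is large enough to carry one.

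In section~2 we express the commutators and the index pairing of an equivariant operator in terms of finite matrices. In section~3 we compress a projection sitting at one end of a Temperley--Lieb chain by the Jones--Wenzl projections. We show that the compression has a spectral gap and hardly changes when a strand is added at the other end. For $O_F^+$ such compressions are elements of the boundary of Vaes and Vergnioux \cite{vav}. The gap turns them into projections, and these projections define the sign of our Dirac operators. The main theorem is proved in section~4. In section~5 we find the exact degree of summability of the classes in the nonamenable Kac case, and prove the metric property. In the final section we treat the commutant and Poincar\'e duality for $O_F^+$, extending the results of \cite{cp2} for $SU_q(2)$.

\section{Equivariant operators on the $L_2$ space}

Let $G$ be a compact matrix quantum group with Hopf $*$-algebra $\A_0$ and Haar state $h$. Let $\pi$ be the representation by left multiplication on $L_2(h)$ and $\Omega$ the cyclic vector. We usually omit $\pi$ from the notation. Unless we say otherwise, $\A$ may be either the full or the reduced completion of $\A_0$.

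Let $u^x$ run over the irreducible unitary representations, acting on spaces $H_x$ of dimension $d_x$. Given a family $s=(s_x)$ with $s_x\in B(H_x)$, define
\[
\rho(s):u^x_{ij}\mapsto\sum_k u^x_{ik}(s_x)_{kj}.
\]
The orthogonality relations have the form $h((u^x_{kl})^*u^x_{ij})=\delta_{lj}(M_x)_{ki}$ with $M_x$ positive and invertible. Hence, under a unitary identification that does not depend on $s$, the operator $\rho(s)$ is the direct sum over $x$ of $d_x$ copies of $s_x$. If $\Delta$ is the comultiplication, then $\Delta\rho(s)=(\id\otimes\rho(s))\Delta$. Thus $\rho(s)$ commutes with the regular representation, and we call such operators \textbf{equivariant}.

The family $s$ extends uniquely to all finite dimensional unitary representations $v$ in such a way that $ts_v=s_wt$ for every intertwiner $t:v\to w$. Put
\[
\partial_vs(x)=s_{v\otimes x}-1\otimes s_x\in B(H_v\otimes H_x).
\]

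\begin{lemma}\label{comm}
Regard $v$ as a unitary operator on $H_v\otimes L_2(h)$. On $H_v\otimes\A_0$ one has
\begin{equation}\label{conj}
v^*(1\otimes\rho(s))v=(\id\otimes\rho)\bigl((s_{v\otimes x})_x\bigr).
\end{equation}
In particular, $v^*[1\otimes\rho(s),v]$ is the direct sum over $x$ of $d_x$ copies of $\partial_vs(x)$.
\end{lemma}

\begin{proof}
For any representation $w$, applying $\rho(s)$ to the entries of $w$ gives the matrix $ws_w$. Taking $w=v\otimes u^x$, we get
\[
\rho(s)(v_{ij}u^x_{kl})=\sum_{j',l'}v_{ij'}u^x_{kl'}(s_{v\otimes x})_{j'l',jl}.
\]
This is (\ref{conj}) multiplied on the left by $v$.
\end{proof}

\begin{prop}\label{index}
Let $p=(p_x)$ be a family of projections with $\|\partial_vp(x)\|\to0$ as $x\to\infty$. Write $r_w=\rank p_w$ and $P_+=1\otimes(1-\rho(p))$. Then $[P_+,v]$ is compact, and
\[
\ind P_+vP_+=\sum_x d_x\,(r_{v\otimes x}-r_x\dim H_v).
\]
Only finitely many terms of the sum are nonzero.
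\end{prop}

\begin{proof}
Compactness follows from lemma~\ref{comm}. Let $P'=v^*P_+v$. Since $P_+vP_+=vP'P_+$, we need the index of $P'$ as a map from the range of $P_+$ to the range of $P'$. By (\ref{conj}), this map is a direct sum of $d_x$ copies of a map from the range of $1-1\otimes p_x$ to the range of $1-p_{v\otimes x}$. The latter map has index $r_{v\otimes x}-r_x\dim H_v$. For all but finitely many $x$ we have $\|\partial_vp(x)\|\leq1/2$, and then it is invertible with inverse of norm at most $2$.
\end{proof}

\section{The Jones--Wenzl projections}

Let $0<q\leq1$ and $\delta=q+q^{-1}$. Put $[0]=0$ and $[m]=q^{m-1}+q^{m-3}+\dots+q^{1-m}$. For $m\geq1$,
\[
[m]\geq\max(m,q^{1-m}),\qquad [m-1]\leq q[m],\qquad \delta[m]=[m+1]+[m-1].
\]
By a \textbf{chain} we mean a finite sequence of projections $e_1,e_2,\dots$ on a finite dimensional Hilbert space such that
\[
e_ke_{k\pm1}e_k=\delta^{-2}e_k,\qquad e_ke_l=e_le_k\quad(|k-l|\geq2).
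\]
Formulas below are asserted whenever the projections occurring in them are defined. Let $f_m$ be the projection onto $\bigcap_{k<m}\ker e_k$, with $f_0=f_1=1$. Wenzl's recursion \cite{we} reads
\begin{equation}\label{wenzl}
f_{m+1}=f_m-\delta\frac{[m]}{[m+1]}f_me_mf_m,\qquad
e_mf_me_m=\frac{[m+1]}{\delta[m]}\,e_mf_{m-1}.
\end{equation}
It follows that $W_m=(\delta[m]/[m+1])^{1/2}f_me_m$ is a partial isometry with
\begin{equation}\label{split}
W_m^*W_m=e_mf_{m-1},\qquad f_m=f_{m+1}+W_mW_m^*.
\end{equation}

Now let $z$ be a projection and $\kappa\geq0$ a number such that
\begin{equation}\label{z}
ze_k=e_kz\quad(k\geq2),\qquad e_1ze_1=\kappa e_1.
\end{equation}
We study the compressions $y_m=f_mzf_m$.

\begin{prop}\label{gap}
Suppose that $\gamma=1-(1+q^2)\kappa$ is positive. Let $m\geq1$, and let $f'_m$ be the projection onto $\bigcap_{2\leq k<m}\ker e_k$. Then the spectrum of $y_m$ lies in $\{0\}\cup[\gamma,1]$, and $\rank y_m=\rank zf'_m$.
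\end{prop}

\begin{proof}
For $m=1$ we have $y_1=z$. Let $m\geq2$ and write $f'=f'_m$. Applying (\ref{wenzl}) to the reversed chain $e_{m-1},\dots,e_1$ gives
\[
f_m=f'-\delta\frac{[m-1]}{[m]}f'e_1f'.
\]
The projections $z$ and $f'$ commute. Put $X=f_mzf'$. Since $\|ze_1z\|=\|e_1ze_1\|\leq\kappa$ and $\delta[m-1]/[m]\leq1+q^2$, we get
\[
X^*X=zf'-\delta\frac{[m-1]}{[m]}f'ze_1zf'\geq\gamma\,zf'.
\]
Also $X^*X\leq zf'$ and $XX^*=y_m$. Both assertions follow.
\end{proof}

The next estimate is of the same kind as those of \cite{vav}. We derive it from the expansion of $f_m$ due to Frenkel and Khovanov \cite{fk}, which lets us treat all three families of quantum groups at once.

\begin{prop}\label{almost}
For $m\geq2$,
\[
\|y_m-y_{m+1}-W_my_{m-1}W_m^*\|\leq3\delta/[m].
\]
\end{prop}

\begin{proof}
Define
\[
T_m=1+\sum_{k=1}^{m-1}(-\delta)^{m-k}\frac{[k]}{[m]}\,e_ke_{k+1}\cdots e_{m-1}.
\]
Then $T_{m+1}=1-\delta\frac{[m]}{[m+1]}T_me_m$. Since $f_{m-1}$ commutes with $e_m$, induction using (\ref{wenzl}) gives $f_m=T_mf_{m-1}$. Clearly $f_mT_m=f_m$.

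Every term of $T_m$ commutes with $z$, except the one with $k=1$. The chain relations give $\|e_1\cdots e_{m-1}\|\leq\delta^{2-m}$, so this term has norm at most $\delta/[m]$. As $z$ is a projection, $\|[z,T_m]\|\leq\delta/[m]$. Now
\[
y_m=f_mzT_mf_{m-1}=f_my_{m-1}+f_m[z,T_m]f_{m-1},
\]
and therefore
\begin{equation}\label{step}
\|y_m-f_my_{m-1}\|\leq\delta/[m].
\end{equation}

Replacing $m$ by $m+1$ and taking adjoints, we obtain $\|y_mf_{m+1}-y_{m+1}\|\leq\delta/[m]$. Next write $W_m=cf_me_m$, where $c^2\leq1+q^2\leq2$. Because $m\geq2$, the projection $e_m$ commutes with $y_{m-1}$. Hence
\[
y_mW_m-W_my_{m-1}=c\,(y_m-f_my_{m-1})e_m,
\]
which has norm at most $2\delta/[m]$ by (\ref{step}). Finally, $y_m=y_mf_{m+1}+y_mW_mW_m^*$ by (\ref{split}), and the estimate follows.
\end{proof}

We now recall how chains describe the representations of the free quantum groups. These facts are due to Banica \cite{b1,b2,b3}; for $S_N^+$ see also \cite{br}. Throughout, $H=\C^N$, and \emph{the legs of a tensor product are numbered from the right}.

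\medskip\noindent\textit{The groups $O_F^+$ and $U_F^+$.}
Let $N\geq2$ and $F\in GL_N(\C)$. For $U_F^+$, the algebra $\A_0$ is universal for the relations that $u$ and $F\bar uF^{-1}$ are unitary, where $\bar u=(u_{ij}^*)$. We scale $F$ so that $\Tr F^*F=\Tr(F^*F)^{-1}$. For $O_F^+$ one assumes $F\bar F=\pm1$ and imposes $u=F\bar uF^{-1}$ as well. In both cases put $\delta=\Tr F^*F$. Then $\delta\geq N$, with equality exactly when $F$ is unitary; this is the Kac case. One writes $O_N^+$ and $U_N^+$ when $F=1$.

Let $I$ be an alphabet with an involution $\beta\mapsto\bar\beta$. For $O_F^+$ it has one letter, standing for $u$. For $U_F^+$ it has two conjugate letters, standing for $u$ and $F\bar uF^{-1}$. For each letter $\beta$, a standard solution of the conjugate equations gives an invariant vector $\omega_\beta\in H_{\bar\beta}\otimes H_\beta$ with $\|\omega_\beta\|^2=\delta$.

The irreducible representations are indexed by the words $x=x_n\cdots x_1$ in $I$, and we write $\ell(x)=n$. On $H_{x_n}\otimes\dots\otimes H_{x_1}$ let $e_k$ be the projection onto $\omega_{x_k}$ in legs $k+1,k$ if $x_{k+1}=\bar x_k$, and let $e_k=0$ otherwise. Then $H_x=\bigcap_k\ker e_k$. Call $x$ \textbf{linked} if $x_{k+1}=\bar x_k$ for all $k$; for $O_F^+$ every word is linked. For a linked word the $e_k$ form a chain of intertwiners, and $H_x$ is the range of $f_n$. If the last letter of $x'$ is not conjugate to the first letter of $x''$, then $H_{x'x''}=H_{x'}\otimes H_{x''}$. The fusion rules are
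\begin{equation}\label{fusion}
\beta\otimes x=\beta x\oplus x'\quad\text{if }x=\bar\beta x',\qquad
\beta\otimes x=\beta x\quad\text{otherwise}.
\end{equation}

\medskip\noindent\textit{The groups $S_N^+$.}
Let $N\geq4$. Here $\A_0$ is universal for the relations that the $u_{ij}$ are projections and that every row and every column of $u$ sums to $1$. Put $\delta=\sqrt N$, and let $I$ have one letter, standing for $u$. Let $\xi_1,\dots,\xi_N$ be the standard basis of $H$. On $H^{\otimes n}$, let $e_{2k-1}$ be the projection onto $\sum_i\xi_i$ in leg $k$. Let $e_{2k}$ be the projection onto the span of the vectors $\xi_i\otimes\xi_i$ in legs $k+1,k$. Then $e_1,\dots,e_{2n-1}$ is a chain of intertwiners. The irreducible representations are the spaces $H_n=f_{2n}H^{\otimes n}$, $n\geq0$. We write $\ell(n)=n$. One has $d_n=[2n+1]$ and
\begin{equation}\label{fusionS}
H=H_0\oplus H_1,\qquad H\otimes H_n\cong H_{n+1}\oplus H_n\oplus H_n\oplus H_{n-1}\quad(n\geq1).
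\end{equation}

\section{The main theorem}

From now on $G$ is one of the following:
\begin{itemize}
\item $O_F^+$ or $U_F^+$, where $N\geq3$, or $N=2$ and $F$ is not unitary;
\item $S_N^+$, where $N\geq4$.
\end{itemize}

\begin{thm}\label{main}
For each $\alpha\in I$ there is a family of projections $p_x\in B(H_x)$ with the following properties. Let $D_\alpha$ be the self-adjoint equivariant operator
\[
D_\alpha=\rho\bigl(((\ell(x)+1)(1-2p_x))_x\bigr).
\]
Then $(L_2(h),\pi,D_\alpha)$ is a spectral triple with bounded commutators on $\A_0$, and for $\beta\in I$,
\[
\langle[u^\beta],[D_\alpha]\rangle=\begin{cases}1&\text{if }\beta=\alpha,\\0&\text{otherwise.}\end{cases}
\]
\end{thm}

We first define the projections. For $O_F^+$ and $U_F^+$, the numbers $\delta^{-1}\|(1\otimes\xi\xi^*)\omega_\alpha\|^2$ add up to $1$ as $\xi$ runs over an orthonormal basis of $H_\alpha$. Fix a unit vector $\xi$ for which this number, call it $\kappa$, is at most $1/N$. If the word $x$ ends in $\alpha$, let $z$ be the projection onto $\xi$ in leg $1$, and let $Y_x$ be the compression of $z$ to $H_x$. For all other words, including the empty one, let $Y_x=0$.

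For $S_N^+$, let $z$ be the projection onto $\xi_1$ in leg $1$, and put $\kappa=1/N$. Let $Y_n$ be the compression of $z$ to $H_n$ for $n\geq1$, and let $Y_0=0$.

In each case, \emph{$p_x$ is the range projection of $Y_x$}.

The relations (\ref{z}) hold for linked words ending in $\alpha$. They also hold for $S_N^+$, because $z$ and $e_2$ are both diagonal in the standard basis. Our assumptions on $G$ give
\[
\gamma=1-(1+q^2)\kappa\geq1-(1+q^2)/N>0.
\]

\begin{lemma}\label{ranks}
The spectrum of each $Y_x$ lies in $\{0\}\cup[\gamma,1]$. The ranks $r_x$ of the projections $p_x$ are as follows.
\begin{enumerate}
\item For $O_F^+$ and $U_F^+$, one has $r_{w\alpha}=d_w$ for every word $w$, and $r_x=0$ if $x$ does not end in $\alpha$.
\item For $S_N^+$, one has $r_n=(d_n+d_{n-1})/N$ for all $n\geq0$, where $d_{-1}=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x=w\alpha$ is linked and has length $n$, then the range of $zf'_n$ is $H_w\otimes\xi$, and proposition~\ref{gap} applies. For a general word ending in $\alpha$, write $x=x'x''$ with $x''$ the longest linked suffix. Then $H_x=H_{x'}\otimes H_{x''}$ and $Y_x=1\otimes Y_{x''}$, which reduces the claim to the linked case.

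For $S_N^+$ and $n\geq1$, proposition~\ref{gap} gives the spectral statement and $r_n=\rank zf'_{2n}$. The $N$ projections onto the $\xi_i$ in leg $1$ commute with $f'_{2n}$. They are permuted transitively by the diagonal action of the symmetric group, which also commutes with $f'_{2n}$. Hence $Nr_n=\rank f'_{2n}$. Reversing the order of the legs carries $f'_{2n}$ to $f_{2n-1}$. By (\ref{split}), the rank of $f_{2n-1}$ on $H^{\otimes n}$ is $d_n+d_{n-1}$. For $n=0$ both sides of the formula vanish.
\end{proof}

Write $\partial_\beta$ for $\partial_{u^\beta}$. Put $m(x)=\ell(x)$ for $O_F^+$ and $U_F^+$, and $m(x)=2\ell(x)$ for $S_N^+$.

\begin{lemma}\label{decay}
There is a constant $C$ such that, for all $\beta\in I$ and all nontrivial $x$,
\[
\|\partial_\beta p(x)\|\leq C/[m(x)].
\]
For $U_F^+$ and nontrivial $x$, moreover, $\partial_\beta p(x)=0$ unless $\beta x$ is linked and ends in $\alpha$.
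\end{lemma}

\begin{proof}
Suppose that two positive operators $S,S'$ have spectrum in $\{0\}\cup[\gamma,1]$. Integrating their resolvents over the circle $|\lambda|=\gamma/2$ shows that their range projections differ in norm by at most $(2/\gamma)\|S-S'\|$. So by lemma~\ref{ranks} it is enough to prove the statements with $Y$ in place of $p$. For the estimate we may assume $n=\ell(x)\geq2$.

Consider first $O_F^+$ and $U_F^+$. If $x$ is nonempty and does not end in $\alpha$, then $Y$ vanishes on $x$ and on all constituents of $\beta\otimes x$.

Suppose that $x$ ends in $\alpha$ and $\beta x$ is not linked. Let $x''$ be the longest linked suffix of $\beta x$, and write $x=x'x''$, where $x'$ may be empty. By (\ref{fusion}), each constituent $w$ of $\beta\otimes x'$ is either empty or ends in the last letter of $\beta x'$. Thus $H_w\otimes H_{x''}=H_{wx''}$, and $Y$ acts on it as $1\otimes Y_{x''}$. Hence $\partial_\beta Y(x)=0$.

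Suppose that $x$ ends in $\alpha$ and $\beta x$ is linked. Use the chain $e_1,\dots,e_n$ on the $n+1$ legs of $\beta x$. The space $H_\beta\otimes H_x$ is the range of $f_n$, and $1\otimes Y_x=y_n$. The intertwiner $W_n$ has initial space $\omega_{x_n}\otimes H_{x_{n-1}\cdots x_1}$, and $y_{n-1}$ acts on this space as $Y_{x_{n-1}\cdots x_1}$. By (\ref{split}),
\[
Y_{\beta\otimes x}=y_{n+1}+W_ny_{n-1}W_n^*.
\]
Proposition~\ref{almost} now gives $\|\partial_\beta Y(x)\|\leq3\delta/[n]$.

For $S_N^+$, use the chain $e_1,\dots,e_{2n+1}$ on $H^{\otimes(n+1)}$. The space $H\otimes H_n$ is the range of $f_{2n}$, and $1\otimes Y_n=y_{2n}$. Apply proposition~\ref{almost} with $m=2n$ and then with $m=2n+1$. It shows that $y_{2n}$ differs by at most $6\delta/[2n]$ from
\begin{equation}\label{three}
y_{2n+2}+W_{2n+1}y_{2n}W_{2n+1}^*+W_{2n}y_{2n-1}W_{2n}^*.
\end{equation}
The initial space of $W_{2n+1}$ is $(\sum_i\xi_i)\otimes H_n$. So the first two terms of (\ref{three}) are $Y_{n+1}$ and $Y_n$, acting on copies of $H_{n+1}$ and $H_n$.

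For the third term, identify $H^{\otimes n}$ with the range of $e_{2n}$ by the isometric intertwiner $\xi_i\otimes\eta\mapsto\xi_i\otimes\xi_i\otimes\eta$. This identification respects $z$ and $e_1,\dots,e_{2n-2}$. The third term thus becomes the operator $y_{2n-1}$ on $f_{2n-1}H^{\otimes n}$. Apply proposition~\ref{almost} on $H^{\otimes n}$ with $m=2n-1$. It shows that this operator is within $3\delta/[2n-1]$ of $Y_n\oplus Y_{n-1}$, relative to the decomposition (\ref{split}).

All the maps used are intertwiners. Therefore
\[
\|1\otimes Y_n-Y_{u\otimes n}\|\leq9\delta/[2n-1]\leq9\delta^2/[2n].\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
There are finitely many $x$ of each length, so $D_\alpha$ has compact resolvent. Let $s_x=(\ell(x)+1)(1-2p_x)$. The length of a constituent of $u^\beta\otimes u^x$ differs from $\ell(x)$ by at most $1$. Hence
\[
\|\partial_\beta s(x)\|\leq1+2(\ell(x)+1)\|\partial_\beta p(x)\|.
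\]
The right side is bounded, by lemma~\ref{decay} and the inequality $[m]\geq m$. By lemma~\ref{comm}, $D_\alpha$ has bounded commutator with the entries of $u^\beta$, and therefore with all of $\A_0$.

The positive spectral projection of $D_\alpha$ is $1-\rho(p)$. By proposition~\ref{index},
\begin{equation}\label{sum}
\langle[u^\beta],[D_\alpha]\rangle=\sum_xd_x\,(r_{\beta\otimes x}-Nr_x).
\end{equation}
We claim that only the trivial representation contributes to this sum.

For $O_F^+$ and $U_F^+$, a nonempty word not ending in $\alpha$ has $r_{\beta\otimes x}=r_x=0$. Let $x=w\alpha$. By (\ref{fusion}), the nonempty constituents of $\beta\otimes x$ are obtained by appending $\alpha$ to the constituents of $\beta\otimes w$. So lemma~\ref{ranks} gives $r_{\beta\otimes x}=Nd_w=Nr_x$. The empty word contributes $r_\beta$, which is $1$ if $\beta=\alpha$ and $0$ otherwise.

For $S_N^+$, (\ref{fusionS}) gives $d_{n+1}+2d_n+d_{n-1}=Nd_n$ for $n\geq1$. With $d_{-1}=-1$ this also holds for $n=0$. By lemma~\ref{ranks} it follows that $r_{n+1}+2r_n+r_{n-1}=Nr_n$ for $n\geq1$. So the terms of (\ref{sum}) with $n\geq1$ vanish. The term with $n=0$ is $r_1=1$.
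\end{proof}

The proof so far has not used the computation of the $K$-groups. We now bring in the results of \cite{v1,vv,v2}. For both the full and the reduced algebra, $K_1(\A)\cong\Z^{|I|}$. The group $K_0(\A)$ is $\Z[1]$ for $O_F^+$ and $U_F^+$, and is free of rank $N^2-2N+2$ for $S_N^+$. The resolutions used in those papers present $\A$, up to $KK$-equivalence, as the cone of a morphism between algebras Morita equivalent to finite dimensional ones. In particular $\A$ satisfies the universal coefficient theorem (UCT).

\begin{cor}\label{basis}
The classes $[D_\alpha]$, $\alpha\in I$, form a basis of $K^1(\A)$. Every class in $K^1(\A)$ is represented by an equivariant spectral triple on finitely many copies of $L_2(h)$.
\end{cor}

\begin{proof}
By the UCT, $K^1(\A)=\operatorname{Hom}(K_1(\A),\Z)$. Both $K^1(\A)$ and $K_1(\A)$ are free of rank $|I|$. By theorem~\ref{main}, the classes $[D_\alpha]$ and $[u^\beta]$ are then dual bases. For the second assertion, take direct sums of the operators $\pm D_\alpha$.
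\end{proof}

\begin{remark}
For $SU_q(2)$, take $\xi$ to be a weight vector. Then $1-p_x$ is the projection onto an extreme weight vector, and $-D_\alpha$ is the operator of \cite{cp1}, up to the choice between left and right translations. The restriction on $G$ cannot simply be dropped. The group $SU(2)$ is an $O_F^+$ with $N=2$ and $F$ unitary, and by \cite{cp1} it has no equivariant triple of dimension three on $L_2(h)$ with nonzero class.

For $O_F^+$, the gap in proposition~\ref{gap} can also be read from the relations between the creation operators of the Temperley--Lieb subproduct systems of Arici and Kaad \cite{ark} and Habbestad and Neshveyev \cite{hn}.
\end{remark}

\section{Summability and the metric}

The operator $D_\alpha$ is $\theta$-summable, since the multiplicities of its eigenvalues grow at most exponentially. Its sign behaves much better. An odd Fredholm module is given by a unital representation of $\A$ and a projection $P$ that commutes with it modulo compact operators. We call it \textbf{$p$-summable} if $[P,a]$ lies in the Schatten class $\mathcal L^p$ for every $a\in\A_0$.

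\begin{thm}\label{summ}
\begin{enumerate}
\item Let $G$ be $O_F^+$ or $U_F^+$, and let $t\in(0,1]$ satisfy $t+t^{-1}=N$. The Fredholm module of $D_\alpha$ is $p$-summable for all $p>2\log t/\log q$. In particular it is $2$-summable if $F$ is not unitary.
\item Let $G$ be $O_F^+$ or $U_F^+$ with $F$ unitary and $N\geq3$, or $S_N^+$ with $N\geq5$. Then $[\operatorname{sign}D_\alpha,a]\in\mathcal L^{2,\infty}$ for all $a\in\A_0$. No $2$-summable Fredholm module represents a nonzero multiple of $[D_\alpha]$.
\end{enumerate}
\end{thm}

\begin{proof}
In all these cases $q<1$. By the Leibniz rule, the upper bounds need only be checked for the entries of the $u^\beta$. By lemmas~\ref{comm} and~\ref{decay}, the commutator of $\rho(p)$ with $u^\beta$ is a unitary times a direct sum of blocks, with at most one nonzero block for each length $n$. This block has rank at most $Nd_x^2$ and norm $O(q^{m(x)})$, where $\ell(x)=n$. For $O_F^+$ and $U_F^+$ the word $x$ is linked.

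For linked words, (\ref{fusion}) gives $d_x=t^n+t^{n-2}+\dots+t^{-n}$. The series $\sum_n(n+1)^2t^{-2n}q^{np}$ converges for $p>2\log t/\log q$. If $F$ is not unitary, then $q<t$. This proves part~1.

In part~2 we have $d_x=O(q^{-m(x)})$. So for a suitable constant $C$, the number of singular values exceeding $Cq^k$ is $O(q^{-2k})$. This is membership in $\mathcal L^{2,\infty}$.

Now let $P$ define any $2$-summable Fredholm module, and let $v$ be a unitary matrix over $\A_0$. Using $Pv^*P$ as a parametrix, we get
\[
\ind PvP=\sum_{i,j}\Bigl(\|(1-P)v_{ij}P\|_{\mathcal L^2}^2-\|Pv_{ij}(1-P)\|_{\mathcal L^2}^2\Bigr).
\]
In the present cases $\bar u=(u_{ij}^*)$ is unitary. Replacing $u$ by $\bar u$ interchanges the two Hilbert--Schmidt norms, so
\[
\ind PuP+\ind P\bar uP=0.
\]
On the other hand, $\bar u$ is conjugate by a scalar unitary matrix to $u$ for $O_F^+$ and $S_N^+$, and to the other generating representation for $U_F^+$. By theorem~\ref{main}, the pairing of $[D_\alpha]$ with $[u]+[\bar u]$ is therefore $2$ or $1$. This proves the last assertion.
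\end{proof}

We do not claim that the exponent in part~1 is optimal when $F$ is not unitary.

We turn to the metric. Let $E_n$ be the projection of $L_2(h)$ onto the span of the coefficients of representations of length $n$. For $O_N^+$ with $N\geq3$ \cite{ve2} and for $S_N^+$ with $N\geq5$ \cite[theorem~4.10]{br}, there is a constant $C$ such that
\begin{equation}\label{haag}
\|E_maE_n\|\leq C\|a\Omega\|
\end{equation}
for all $m,n,k$ and all $a\in\A_0$ with $a\Omega\in E_kL_2(h)$. The next proof adapts an argument of Ozawa and Rieffel \cite{or} for length operators.

\begin{thm}\label{metric}
Let $G$ be $O_N^+$ with $N\geq3$ or $S_N^+$ with $N\geq5$, let $\A$ be the reduced algebra, and write $D=D_\alpha$. Then the distance
\[
d(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:a\in\A_0,\ \|[D,a]\|\leq1\}
\]
metrizes the weak$^*$ topology on the state space of $\A$.
\end{thm}

\begin{proof}
By Rieffel's criterion \cite[theorem~1.8]{ri}, it is enough to show that
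\[
\mathcal B=\{a\in\A_0:h(a)=0,\ \|[D,a]\|\leq1\}
\]
is totally bounded. Let $a\in\mathcal B$, and write $a=\sum_{k\geq1}a_k$ with $a_k\Omega=E_ka\Omega$. Since $D\Omega=\Omega$, we have $[D,a]\Omega=(D-1)a\Omega$. The eigenvalues of $D-1$ on the range of $E_k$ are $k$ and $-k-2$. Thus $\sum_kk^2\|a_k\Omega\|^2\leq1$, and so
\[
\sum_{k>K}\|a_k\Omega\|\leq K^{-1/2}.
\]

The spectrum of $D$ consists of integers. Let $Q_\lambda$ be its spectral projections, and for a bounded operator $X$ put
\[
X^{(j)}=\sum_\lambda Q_{\lambda+j}XQ_\lambda,\qquad \Pi_M(X)=\sum_{|j|\leq M}X^{(j)}.
\]
The $X^{(j)}$ are the Fourier coefficients of $\theta\mapsto e^{i\theta D}Xe^{-i\theta D}$, and $[D,a]^{(j)}=ja^{(j)}$. Hence $a-\Pi_M(a)$ is the integral of $e^{i\theta D}[D,a]e^{-i\theta D}$ against the function $\sum_{|j|>M}j^{-1}e^{-ij\theta}$. Bounding the $L_1$ norm of this function by its $L_2$ norm gives
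\[
\|a-\Pi_M(a)\|\leq(2/M)^{1/2}.
\]
Each $Q_\lambda$ lies under a single $E_n$, so (\ref{haag}) gives $\|a_k^{(j)}\|\leq C\|a_k\Omega\|$. Altogether,
\[
\Bigl\|a-\Pi_M\Bigl(\sum_{k\leq K}a_k\Bigr)\Bigr\|\leq(2/M)^{1/2}+(2M+1)CK^{-1/2}.
\]
Choosing first $M$ and then $K$ makes the right side as small as we please. For fixed $M$ and $K$, the approximants lie in a bounded subset of a finite dimensional space. So $\mathcal B$ is totally bounded.
\end{proof}

\section{The commutant and the fundamental class}

In this section $G=O_F^+$, subject to the assumptions of section~4, so that $q<1$. We index the irreducible representations by their length, and write $D=D_\alpha$, $\omega=\omega_\alpha$ and $P=\rho(p)$.

For $SU_q(2)$ the following theorem is the main result of \cite{cp2}. Our proof replaces $P$ by a harmonic operator, as in the theory of noncommutative Poisson boundaries \cite{iz}.

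\begin{thm}\label{commutant}
If $T\in\pi(\A)'$ and $[P,T]$ is compact, then $T$ is a scalar. In particular, this holds if $T$ preserves the domain of $D$ and $[D,T]$ is bounded.
\end{thm}

Let $\varphi(S)=\delta^{-1}\langle\omega,(1\otimes S)\omega\rangle$, a faithful state on $B(H)$. For a bounded operator $X$ on $L_2(h)$, put
\[
\Phi(X)=(\varphi\otimes\id)(u^*(1\otimes X)u).
\]
The map $\Phi$ is unital and completely positive, and it is a $\pi(\A)'$-bimodule map. By (\ref{conj}), it takes $\rho(s)$ to $\rho(s')$, where $s'_n=(\varphi\otimes\id)(s_{u\otimes n})$.

\begin{lemma}\label{harmonic}
There is a family $b=(b_n)$ such that $\|b_n-p_n\|\to0$ and $0<b_0<1$, and such that $\rho(b)$ commutes with every $T\in\pi(\A)'$ for which $[P,T]$ is compact.
\end{lemma}

\begin{proof}
Let $g$ be the operator that acts by the scalar $(n+1)/[n+1]$ on the range of $E_n$. It is positive, compact and injective. By (\ref{wenzl}), $\varphi\otimes\id$ takes the projections of $H\otimes H_n$ onto $H_{n+1}$ and $H_{n-1}$ to the scalars
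\[
\frac{[n+2]}{\delta[n+1]}\qquad\text{and}\qquad\frac{[n]}{\delta[n+1]}.
\]
It follows that $\Phi(g)=(2/\delta)g$, where $2/\delta<1$. The operators $g^{1/2}Xg^{1/2}$ are dense in the compact operators, and $\Phi$ is positive and contractive. Hence $\|\Phi^k(K)\|\to0$ for every compact $K$.

By lemma~\ref{decay}, $-Cg\leq\Phi(P)-P\leq Cg$ for some $C$. So $\Phi^k(P)$ converges in norm to an operator $B=\rho(b)$, and $B-P$ lies between two multiples of $g$. In particular $\|b_n-p_n\|\to0$. Also $0\leq B\leq1$ and $\Phi(B)=B$. For $T$ as in the statement,
\[
[B,T]=\lim_k\Phi^k([P,T])=0.
\]

If $b_n=0$, then $\Phi(B)=B$ and the faithfulness of $\varphi$ give $b_{u\otimes n}=0$, so that $b_{n+1}=0$. Thus $b_0=0$ would force $b_n=0$ for all $n$. This is impossible, since $p_n\neq0$ for $n\geq1$. The same argument applies to $1-b$, because $r_n=d_{n-1}<d_n$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{commutant}]
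For any representation $v$, the operator $1\otimes T$ commutes with $v$ and with $1\otimes\rho(b)$. By (\ref{conj}), it commutes with
\[
B_v=(\id\otimes\rho)\bigl((b_{v\otimes n})_n\bigr).
\]
For $\eta\in H_v$ we have $B_v(\eta\otimes\Omega)=b_v\eta\otimes\Omega$. Therefore $B_v(\eta\otimes T\Omega)=b_v\eta\otimes T\Omega$.

Suppose that $E_kT\Omega\neq0$ for some $k\geq1$. Decompose the range of $E_k$ into $d_k$ copies of $H_k$ as in section~2, and let $w\in H_k$ be a nonzero component of $T\Omega$. Then
\[
b_{v\otimes k}(\eta\otimes w)=b_v\eta\otimes w\qquad\text{for all $v$ and all $\eta\in H_v$.}
\]
Starting with the trivial representation and using induction, we find that $w^{\otimes j}$ is an eigenvector of $b$ on $H_k^{\otimes j}$, with eigenvalue $b_0$. Since $f_{jk}$ is an intertwiner, the vector $w_j=f_{jk}w^{\otimes j}$ satisfies $b_{jk}w_j=b_0w_j$.

The space $\bigoplus_nH_n$, with the product $f_{m+n}(\eta\otimes\eta')$, is the quotient of the tensor algebra of $H$ by the ideal generated by $\omega$. The tensor $\omega$ is nondegenerate and $N\geq2$, so this algebra has no zero divisors, by a theorem of Zhang \cite{zh}. Hence $w_j\neq0$ for every $j$. Thus $b_0\in(0,1)$ is an eigenvalue of $b_n$ for infinitely many $n$. This contradicts $\|b_n-p_n\|\to0$.

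So $T\Omega\in\C\Omega$. As $\Omega$ is separating for $\pi(\A)'$, the operator $T$ is a scalar. The last assertion follows from the standard fact that a bounded commutator with $D$ gives a compact commutator with its sign.
\end{proof}

Consequently no second copy of $\A$ can act faithfully on $L_2(h)$, commute with $\pi$, and form a spectral triple with $D$. A fundamental class can still be obtained from the doubling construction of \cite{cp2}. Here a class in $K^1(\A\otimes\A)$ is called fundamental if it implements Poincar\'e duality of $\A$ with itself in $KK$-theory.

\begin{thm}
Let $\A$ be the full $C^*$-algebra of $O_F^+$, with counit $\epsilon$. The spectral triple for $\A\otimes\A$ given by
\[
L_2(h)\oplus L_2(h),\qquad a\otimes a'\mapsto\pi(a)\epsilon(a')\oplus\epsilon(a)\pi(a'),\qquad D\oplus D
\]
represents a fundamental class.
\end{thm}

\begin{proof}
The class of this triple is $[D]\otimes[\epsilon]+[\epsilon]\otimes[D]$. By the proof of corollary~\ref{basis}, $K_1(\A)=\Z[u]$, and we recalled that $K_0(\A)=\Z[1]$. The UCT gives a $KK$-equivalence between $\A$ and $C(S^1)$ that takes $[1]$ to $[1]$ and $[u]$ to the class of the coordinate function.

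Since $\langle[1],[\epsilon]\rangle=\langle[u],[D]\rangle=1$, this equivalence takes $[\epsilon]$ to the class of a point, and $[D]$ to the class of the suitably oriented circle. Our class therefore corresponds to the sum of the classes of the two coordinate circles in the $K$-homology of $S^1\times S^1$. This sum is the class of the diagonal, which is the fundamental class of $C(S^1)$. Being a fundamental class is preserved by $KK$-equivalences.
\end{proof}

\end{document}
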